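# Instance Optimal Sparse Recovery from Arbitrary Nonlinear Observations: Sharp Oracle Inequalities and Optimal Sample Complexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** An instance optimal decoder recovers each signal with an error controlled by its distance to the sparse vectors. For nonlinear observations, efficient decoders with this property are known only for a few links. We determine the cost of instance optimality for *every* observation channel under Gaussian design, with no assumption of continuity, monotonicity or absence of noise. The cost is governed by a scalar function $J$ of the channel. In the compressive regime, $(1+\eta)$-approximate $(\ell_2,\ell_2)$ recovery of a unit signal down to accuracy $\epsilon$ takes
$$m\asymp \frac{s\log(en/s)}{\eta\,\inf_{\epsilon\le r\le 1/2}J(r)}$$
measurements. The lower bound holds for all decoders. One polynomial-time algorithm attains it, apart from an initialization cost of $s^{\ell}\log(en/s)$ measurements, where $\ell$ is the generative exponent of the channel. The algorithm satisfies an oracle inequality with leading constant one. For one-bit measurements, for example, its error is at most $\|x-x_{[s]}\|_2+O((s\log(en/s)+\log m)/m)$. We also show how to dispense with knowledge of $s$, and we prove uniform $(\ell_2,\ell_1)$ instance optimality for all links with finitely many constant or strictly monotone pieces.

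*Mathematics Subject Classification (2020).* Primary 94A12; Secondary 62C20, 62J12.

*Keywords.* instance optimality; nonlinear observations; single-index model; sharp oracle inequality; Fisher information; minimax lower bound

## 1 Introduction

Let $x_{[s]}$ be a best $s$-sparse approximation of $x\in\mathbb R^n$, and put
$$\delta_s(x)=\|x-x_{[s]}\|_2,\qquad k=s\log(en/s).$$
For linear measurements, the cost of robustness to the model error $x-x_{[s]}$ is well understood. With $O(k)$ Gaussian measurements one can guarantee $\|\hat x-x\|_2\lesssim\|x-x_{[s]}\|_1/\sqrt s$ for all $x$ at once, and $\|\hat x-x\|_2\lesssim\delta_s(x)$ for each fixed $x$ [8, 10, 23]. The finer guarantee
$$\|\hat x-x\|_2^2\le(1+\eta)\,\delta_s(x)^2 \tag{1.1}$$
costs $\Theta(k/\eta)$ linear measurements when $\eta$ is not too small [11, 21].

Chen and Maleki [6] recently developed a framework for such guarantees under nonlinear observations. They reduce instance optimality to a restricted approximate invertibility condition on a gradient map, and verify it for the links $|z|$, $\operatorname{sign}(z)$ and $\max\{z,0\}$. Each further link needs its own gradient and its own verification, and a sufficient condition does not reveal what is necessary. Their open problems include sharp oracle inequalities and the choice of the sparsity level. We address the question behind this program:

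> *For an arbitrary nonlinearity, how many measurements does instance optimality require, and can an efficient decoder work with that many?*

A *channel* $P$ is a Markov kernel from $\mathbb R$ to a standard Borel space. For $x\in\mathbb S^{n-1}$, we observe independent pairs
$$a_i\sim N(0,I_n),\qquad y_i\sim P(\cdot\mid a_i^\top x),\qquad i\in[m].$$
Our only assumption on $P$ is that $Y\sim P(\cdot\mid Z)$ is not independent of $Z\sim N(0,1)$. Since the sign of $x$ may be unidentifiable, we measure error by $d(u,x)=\sin\angle(u,x)$. This is a metric on lines, and its minimum over $s$-sparse $u$ is exactly $\delta_s(x)$.

### 1.1 Main Contributions

Let $T,G$ be independent standard normal variables, let $Z=\sqrt{1-r^2}\,T+rG$, and let $Y\sim P(\cdot\mid Z)$. The *information profile* of the channel and its lower envelope are
$$J(r)=\mathbb E\big[\mathbb E[G\mid T,Y]^2\big],\qquad J_*(\epsilon)=\inf_{\epsilon\le r\le1/2}J(r). \tag{1.2}$$
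Thus $J(r)$ is the fraction of the remaining variance of $Z$ that one observation removes, when $Z$ is already known to accuracy $r$.

- **Optimal sample complexity for every channel** (Theorems 3.2 and 3.3). In the compressive regime, the analogue of (1.1) with error floor $\epsilon$ is achievable if and only if $m\gtrsim k/(\eta J_*(\epsilon))$. Polynomial time costs at most $O(s^{\ell-1}k)$ further measurements. When $\mathbb E[Z\mid Y]\ne0$ we have $\ell=1$, so the problem has no computational-statistical gap.

- **A sharp oracle inequality for every channel** (Theorem 3.1). The model error enters with constant one. Section 3.3 gives explicit forms for phaseless, ReLU, modulo, quantized and logistic observations. Corollary 3.1 removes the need to know $s$, at the price of a constant factor.

- **Uniform instance optimality for all tame links** (Theorem 4.1). A variant of the same decoder handles all signals simultaneously. For one-bit measurements, it avoids the logarithmic factor that multiplies the model error in [6].

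Throughout, the design is Gaussian, and both the channel and the signal norm are known. The phaseless and ReLU results of [6] do not need the norm.

### 1.2 Related Works

**Instance optimality.** The closest work is [6]. Keriven and Gribonval [13] study abstract nonlinear maps through a lower isometry property, with decoders that need not be efficient. For the identity channel, Theorem 3.3 recovers the order found in [11, 21].

**General links.** Linear and Lasso-type estimators attain error $O(\sqrt{k/m})$ for sparse signals under broad classes of unknown links [19, 20]; see [1] for uniform results. Faster rates have been obtained model by model, for example for one-bit [16] and logistic [17] observations, with extra logarithmic factors.

**Generative exponent.** Damian, Pillaud-Vivien, Lee and Bruna [9] introduced this exponent to describe the cost of learning single-index models. For $s=o(\sqrt n)$, the work [7] gives a statistical query lower bound $\tilde\Omega(s^\ell)$ and a matching algorithm under a sparse prior. This is evidence that our initialization cost is needed for efficient decoders. We prove no computational hardness here.

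### 1.3 Additional Related Works

Several of our tools have precedents. A rescaling of $J$ drives the state evolution of generalized approximate message passing in proportional asymptotics [4, 22]. It is also a relative of the smoothed Fisher information used for location estimation in [12]. Our basic statistic combines the linear estimator of [20] with Gaussian data fission [14], which plays the role of the Onsager correction.

The final selection is Lepski's method [15]. Starting from one large coordinate appears in [24], and restricting to a band of samples appears in [3]. Keeping $2s$ coordinates, and using the signal tail as noise in a lower bound, both appear in [21]. Bounding mutual information by Fisher information goes back to Efroimovich; see [2].

### 1.4 Notation and Overview

We assume $2s\le n$ and set $K=k+\log m$. Note that $k\ge\log(en)$. We write $H_{2s}(v)=v_{[2s]}$, and $\|v\|_*=\|v_{[2s]}\|_2$, which is a norm. The component of $u$ orthogonal to $x$ is $u_\perp$. The symbol $\gamma$ denotes the standard Gaussian density and measure, $h_j$ is the $j$th orthonormal Hermite polynomial, and $\operatorname{sign}(0)=1$. The *generative exponent* and its coefficient are
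$$\ell=\min\{j\ge1:\mathbb E[h_j(Z)\mid Y]\ne0\},\qquad \mu=\mathbb E\big|\mathbb E[h_\ell(Z)\mid Y]\big|.$$
The exponent is finite because the Hermite basis is complete. Unless stated otherwise, constants $c,C>0$ and implied constants depend only on $\ell$ and a lower bound for $\mu$.

**Overview.** Section 2 constructs the decoder. Section 3 treats a fixed signal, Section 4 treats all signals at once, and Section 5 concludes. Proofs are in the appendices.

## 2 A Decoder for All Channels

### 2.1 Information Profile and Tests

Write $\mathbb E_r$ for expectation in the experiment (1.2), and $\psi_r(t,y)=\mathbb E_r[G\mid T=t,Y=y]$. A *test* is a bounded measurable function $\phi(t,y)$. By Cauchy–Schwarz,
$$J(r)\ge(\mathbb E_r\phi G)^2/\mathbb E_r\phi^2. \tag{2.1}$$
The next two lemmas, proved in Appendix A, supply the tests we need.

**Lemma 2.1.**

1. The function $J(r)/r^2$ is nonincreasing on $(0,1)$.
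2. Suppose $|\omega|\le1$ and $\mathbb E[\omega(Y)h_\ell(Z)]\ge\mu'>0$. Put $\phi_0(t,y)=\omega(y)\operatorname{sign}(h_{\ell-1}(t))$. There are $\kappa\in(0,1/2]$ and $c>0$, depending only on $\ell,\mu'$, such that
$$|\mathbb E\,\phi_0(T,Y)G|\ge c|\rho|^{\ell-1}\quad\text{whenever } Z=\rho T+\sqrt{1-\rho^2}\,G,\ \ |\rho|\le\kappa.$$
3. For $0<r\le1/2$, we have $cr^2\le J(r)\le1$.

Until Section 4 we take $\omega(y)=\operatorname{sign}\mathbb E[h_\ell(Z)\mid Y=y]$, so that $\mu'=\mu$.

**Lemma 2.2.** There are constants $L_1,L_2,C$ such that, for every $0<r\le1/2$, the test
$$\phi=\psi_r\,\mathbf 1\{|t|\le L_1/r,\ |\psi_r|\le L_2\}$$
satisfies $\mathbb E_r\phi G\ge J(r)/2$ and $\mathbb E_r\phi^2\cosh G\le CJ(r)$.

Let $r_j=2^{-j}$. For $j\ge1$, let $\phi_j$ be this test at scale $r_j$.

### 2.2 Algorithm

The decoder draws independent $\zeta_1,\dots,\zeta_m\sim N(0,1)$ once. For an *anchor* $u$ with $\|u\|_2<1$, put $b=(1-\|u\|_2^2)^{1/2}$ and
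$$T_i=a_i^\top u+b\zeta_i,\qquad c_i=a_i-\frac{\zeta_i}{b}u,\qquad V(u,\phi)=\frac{\sum_i\phi(T_i,y_i)\,c_i}{\big(\sum_i\phi(T_i,y_i)^2\big)^{1/2}}, \tag{2.2}$$
with $0/0=0$. The vector $c_i$ is independent of $T_i$ by construction.

**Algorithm 1.** *Input:* the data, the sparsity level $s$, and the tests.

1. **Initialization.** Let $v_0$ maximize $\|\cdot\|_*$ among $V(\kappa e_i,\phi_0)$, $i\in[n]$.

2. **Refinement.** For $j=1,\dots,n$, let $x_j=H_{2s}(v_{j-1})/\|v_{j-1}\|_*$. Round its entries toward zero to multiples of $r_j/(4\sqrt{2s})$, and call the result $q_j$. Let $v_j$ maximize $\|\cdot\|_*$ among
$$V\Big(\pm\sqrt{1-b^2}\,\frac{q_j}{\|q_j\|_2},\ \phi_j\Big),\qquad b\in\Big\{r_j\Big(1-\frac i{2m}\Big):0\le i\le m\Big\}.$$

3. **Selection.** Put $w_j=v_j/\|v_j\|_*$ and $\alpha_j=C_0\sqrt K/\|v_j\|_*$, where $C_0$ is universal. Call $j$ *compatible* if $\min_\pm\|w_j\pm w_i\|_*\le\alpha_i+\alpha_j$ for all $i<j$. Output $\hat x=H_{2s}(w_j)$ for a compatible $j$ with the smallest $\alpha_j$.

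If some $v_j$ is zero, we discard it and end the loop. If $v_0=0$, we output $e_1$. The algorithm uses $O(m^2n^2+n^3)$ real arithmetic operations and test evaluations. The tests are scalar functions determined by the channel, and "polynomial time" refers to this operation count.

### 2.3 From Accurate Stages to Instance Optimality

Call stage $j$ *accurate* if $v_j\ne0$, $\alpha_j\le r_j/48$, and
$$\|v_j-\lambda x\|_*\le\tfrac12\alpha_j\|v_j\|_*\quad\text{for some }\lambda\in\mathbb R.$$
Let $Q_j(x)$ be the set of $2s$-sparse points $q$ of the $j$th rounding grid with $\min_\pm\|q\pm x\|_2\le r_j$ and $d(q,x)\le r_j/2$. The following deterministic result holds however $v_j$ and $\alpha_j$ are produced.

**Theorem 2.1.** Let $r_{j^*}\ge16\delta_s(x)$. Suppose that stage $0$ is accurate, and that each stage $1\le j\le j^*$ is accurate whenever $q_j\in Q_j(x)$. Then, whatever happens at later stages,
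$$d(\hat x,x)^2\le\delta_s(x)^2+81\alpha_{j^*}^2.$$

*Proof.* See Appendix A.3. ∎

## 3 Non-Uniform Instance Optimality

### 3.1 Sharp Oracle Inequality

**Theorem 3.1.** Let $P$ be any channel and let $\Delta\in[2^{-n},1/32]$. Suppose that
$$m\ge CK\Big(s^{\ell-1}+\frac1{J_*(\Delta)}\Big). \tag{3.1}$$
For every fixed $x\in\mathbb S^{n-1}$ with $\delta_s(x)\le\Delta$, with probability at least $1-e^{-K}$, Algorithm 1 satisfies
$$d(\hat x,x)^2\le\delta_s(x)^2+\frac{CK}{mJ_*(\Delta)}\,\Delta^2. \tag{3.2}$$
If the vectors $e_i$ in Step 1 are replaced by a minimal $1/4$-net of the $s$-sparse unit vectors, the term $s^{\ell-1}$ can be dropped from (3.1).

*Proof.* See Appendix B. ∎

**Remark 3.1.** The algorithm does not use $\Delta$, so the best admissible value may be inserted in (3.2). Signals with $\delta_s(x)>1/32$ satisfy $d(\hat x,x)\le32\delta_s(x)$ trivially.

**Remark 3.2.** When $\ell=1$, the proof shows that $v_0$ is close to a *positive* multiple of $x$ in $\|\cdot\|_*$. Requiring $\langle\hat x,v_0\rangle>0$ then recovers the sign of $x$ as well.

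**Corollary 3.1 (Unknown sparsity).** There is a polynomial-time decoder, not given $s$, with the following property. For every fixed $x\in\mathbb S^{n-1}$, with probability at least $1-1/m$, it has $d(\hat x,x)\le12\Delta$ for every pair $(s,\Delta)$ satisfying the hypotheses of Theorem 3.1.

#### 3.1.1 Technical Overview for Theorem 3.1

1. **(Exact Gaussian noise.)** For every anchor and every test, $V(u,\phi)$ is a multiple of $x$ plus a Gaussian vector. A mismatched test weakens the signal but creates no bias. The decoder can therefore try many candidates and keep the longest.

2. **(Signal strength.)** At scale $r$, one choice of $b$ nearly reproduces the experiment (1.2). The multiple of $x$ is then at least of order $\sqrt{mJ(r)}/r$. Lemma 2.2 makes the failure probability $e^{-cmJ(r)}$ without any regularity of the channel.

3. **(Reusing the data.)** Rounding leaves only $e^{O(k)}$ possible iterates near $x$ at each scale. A union bound lets all stages share the same measurements.

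### 3.2 Optimal Sample Complexity

The lower bound rests on the fact that a diffuse signal tail of size $R$ smooths the channel at scale $R$, whichever decoder is used.

**Theorem 3.2.** There are universal $c,C>0$ such that the following holds for every channel. Let $s\ge2$, $n\ge Cs$, $0<\eta\le n$ and $0<R\le1/(10\sqrt{1+\eta})$. Suppose that a possibly randomized decoder satisfies
$$\mathbb P\big(d(\hat x,x)^2\le(1+\eta)R^2\big)\ge2/3$$
for every $x\in\mathbb S^{n-1}$ with $\delta_s(x)\le R$. Then
$$m\ge c\min\Big\{\min\{\eta,1\}\,n,\ \frac{k}{\eta J(R/2)}\Big\}.$$

*Proof.* See Appendix C. ∎

Let $m^*$ be the least $m$ for which some decoder achieves
$$d(\hat x,x)^2\le(1+\eta)\max\{\delta_s(x),\epsilon\}^2 \tag{3.3}$$
with probability at least $2/3$, for each unit $x$ with $\delta_s(x)\le1/32$.

**Theorem 3.3.** Let $P$ be any channel. Let $s\ge2$, $n\ge Cs$, $\eta\in(0,1]$ and $\epsilon\in[2^{-n},1/64]$. In the compressive regime $k/(\eta J_*(\epsilon))\le\eta n$,
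$$m^*\asymp\frac{s\log(en/s)}{\eta\,J_*(\epsilon)}.$$
Moreover, Algorithm 1 achieves (3.3) with $O(m^*+s^\ell\log(en/s))$ measurements.

*Proof.* Apply Theorem 3.2 with $R=2r$ for each $r\in[\epsilon,1/64]$. By Lemma 2.1(3), the infimum of $J$ over this range is at most $CJ_*(\epsilon)$. This gives the lower bound.

For the upper bounds, apply the two versions of Theorem 3.1 with $\Delta=\max\{\delta_s(x),\epsilon\}$. The sample sizes in question are $O(n^{\ell})$, so $K\lesssim k$. ∎

### 3.3 Examples

**Proposition 3.1.** The profiles below hold for $0<r\le1/2$. The error bounds hold with probability at least $1-e^{-K}$ when $m\ge Cs^{\ell-1}K$ and $\delta:=\max\{\delta_s(x),2^{-n}\}\le1/32$. Constants depend on $f$ in (a) and (b), and are universal in (c) and (d).

**(a)** If $Y=f(Z)$ with $f$ Borel and strictly monotone on some open interval, then $J(r)\asymp1$ and
$$d(\hat x,x)^2\le(1+CK/m)\,\delta^2.$$
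This covers phaseless, ReLU, saturated and modulo measurements.

**(b)** If $Y=f(Z)$ for a step function $f$ with finitely many steps, not almost everywhere constant, then $J(r)\asymp r$ and
$$d(\hat x,x)\le\delta+CK/m.$$
This covers one-bit, multi-bit and one-bit phaseless measurements.

**(c)** If $Y\in\{\pm1\}$ and $\mathbb P(Y=1\mid Z)=1/(1+e^{-\beta Z})$ with $\beta\ge1$, then $\ell=1$, $J(r)\asymp\min\{r,\beta r^2\}$, and
$$d(\hat x,x)\le\delta+CK/m+C\sqrt{K/(\beta m)}.$$

**(d)** If $Y=|Z|+\sigma\xi$ with independent $\xi\sim N(0,1)$ and $0<\sigma\le1$, then $\ell=2$, $J(r)\asymp r^2/(r^2+\sigma^2)$, and
$$d(\hat x,x)^2\le\delta^2+C(\delta^2+\sigma^2)K/m.$$

*Proof.* See Appendix B.4. ∎

For comparison, the fixed-signal one-bit bound in [6] is $C\delta_s(x)+C(k/m)\sqrt{\log(m/s)}$.

## 4 Uniform Instance Optimality

A guarantee for all signals at once needs some regularity of the link, because a signal chosen after the design can place measurements in a null set. Call $f:\mathbb R\to\mathbb R$ *tame* if it is not almost everywhere constant and finitely many points divide $\mathbb R$ into open intervals on each of which $f$ is constant or strictly monotone. Following [6], we measure the model error by
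$$\tau_s(x)=\sum_{j\ge1}\|x_{[(j+1)s]}-x_{[js]}\|_2.$$
It dominates both $\delta_s(x)$ and $\|x-x_{[s]}\|_1/\sqrt s$. Also $\tau_{2s}(x)\le\|x-x_{[s]}\|_1/\sqrt s$.

### 4.1 Algorithm

We modify Algorithm 1 by running $\lceil\log_2(1/\epsilon)\rceil$ stages, using only $b=r_j$, and setting $\alpha_j=r_j/48$. We put $v_j=v_0$ for $j\le j_0$, where $j_0$ depends only on $f$. For $j>j_0$ the tests are as follows.

- If $f$ is strictly monotone on some bounded open interval, let $E_j$ be its middle third and $\phi_j(t,y)=\mathbf 1_{E_j}(t)\operatorname{sign}(y-f(t))$.
- Otherwise, choose $z_0$ with $f(z_0-)\ne f(z_0+)$. Let $E_j=[z_0-r_j,z_0+r_j]$ and $\phi_j(t,y)=\mathbf 1_{E_j}(t)\,(2\cdot\mathbf 1\{y=f(z_0+)\}-1)$.

In $\phi_0$ we take $\omega$ Lipschitz if $f$ is Lipschitz, and $\omega(y)=\pm\operatorname{sign}(y-y_0)$ otherwise. Either kind can satisfy Lemma 2.1(2), since the signed measure $\mathbb E[h_\ell(Z)\mathbf 1\{Y\in\cdot\}]$ is nonzero and has total mass zero.

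### 4.2 Instance Optimality

**Theorem 4.1.** Let $f$ be tame and $0<\epsilon\le1/32$. Put $p=\ell-1$ if $f$ is Lipschitz, and $p=2\ell-2$ otherwise. If
$$m\ge C_f\Big(s^{p}k+\frac{s\log(en/(s\epsilon))}{J_*(\epsilon)}\Big),$$
then with probability at least $1-e^{-k}$, the modified algorithm applied to $y_i=f(a_i^\top x)$ satisfies
$$d(\hat x,x)\le32\max\{\tau_s(x),\epsilon\}\qquad\text{for all }x\in\mathbb S^{n-1}.$$

*Proof.* See Appendix D. ∎

**Remark 4.1.** For $f=\operatorname{sign}$, the error is $O\big(\tau_s(x)+\frac sm\log\frac{emn}{s^2}\big)$, and Remark 3.2 again fixes the sign. Hence an efficient decoder can avoid the factor $\log(1/\tau_s(x))$ in [6]. We do not decide whether the particular algorithm analyzed there avoids it. For $f=|\cdot|$ and unit signals, $O(s^2\log(en/s)+s\log(1/\epsilon))$ measurements suffice.

## 5 Conclusion

Under Gaussian design, the information profile determines the cost of non-uniform instance optimality for every channel in the compressive regime. Initialization is the only possible source of a computational gap. It remains open to characterize this cost for non-Gaussian designs, for an unknown channel or signal norm, and for the uniform guarantee.

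## Appendix A. Proofs for the Decoder

### A.1 Proof of Lemma 2.1

(1) Let $r<r'$. Write $Z=\sqrt{1-r'^2}\,T'+r'G'$ with $r'G'=\sqrt{r'^2-r^2}\,U+rG$, where $T',U,G$ are independent standard normals. The variable $G-(r/r')G'$ is independent of $(T',G',Y)$. Therefore
$$\mathbb E[G\mid T',Y]=(r/r')\,\mathbb E[G'\mid T',Y].$$
The second moment of $\mathbb E[G\mid T',U,Y]$ is $J(r)$. Jensen's inequality gives $J(r)\ge(r/r')^2J(r')$.

(2) Let $g_j$ and $\chi_j$ be the Hermite coefficients of $\mathbb E[\omega(Y)\mid Z=\cdot\,]$ and of $\operatorname{sign}h_{\ell-1}$. Then $g_j=0$ for $1\le j<\ell$, $g_\ell\ge\mu'$, and $\chi_{\ell-1}=\mathbb E|h_{\ell-1}(T)|>0$. With $r=\sqrt{1-\rho^2}$, integration by parts gives $\mathbb E[h_j(Z)G\mid T]=r\sqrt j\,\rho^{j-1}h_{j-1}(T)$. Hence
$$\mathbb E\phi_0G=r\sum_{j\ge\ell}\sqrt j\,g_j\chi_{j-1}\rho^{j-1}.$$
Since $\sum_j|g_j\chi_{j-1}|\le1$, the terms with $j>\ell$ total at most $\sqrt{\ell+1}\,|\rho|^\ell$ when $|\rho|\le1/2$. The first term dominates for small $\kappa$. When $\ell=1$, the expectation equals $rg_1>0$.

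(3) By (2) and (2.1), $J(\sqrt{1-\kappa^2})\ge c$. Now apply (1). The upper bound is Jensen's inequality. ∎

### A.2 Proof of Lemma 2.2

Put $\rho=\sqrt{1-r^2}$, $\theta=r/\rho$, $\psi=\psi_r$ and $J=J(r)$. Let $\pi_y$ be the law of $Z$ given $Y=y$. The density of $T$ given $Y=y$ is $p_y\gamma$, where
$$p_y(t)=\int\frac{\gamma((z-\rho t)/r)}{r\gamma(z)}\,\pi_y(dz).$$
This density is a Gaussian convolution, so it is smooth and positive. Since $\gamma(g-a)=\gamma(g)e^{ag-a^2/2}$,
$$\mathbb E_r[e^{aG}\mid T=t,Y=y]=e^{a^2/2}\,p_y(t+a\theta)/p_y(t). \tag{A.1}$$
Differentiating the logarithm once and twice at $a=0$ gives
$$\psi=\theta(\log p_y)',\qquad \theta\,\partial_t\psi=\operatorname{Var}(G\mid t,y)-1\ge-1. \tag{A.2}$$
Let $W=\psi^2p_y\gamma$, so that $\mathbb E_Y\int W\,dt=J$.

**Truncating $T$.** Since $\mathbb E[\psi^2\mid T]\le1$, the region $|T|>L_1/r$ contributes at most $r^2/L_1^2$ to $J$. By Lemma 2.1(3), this is at most $J/4$ for large $L_1$. From now on let $|t|\le L_1/r$. Then $\gamma(t)\le B\gamma(t\pm\theta)$ with $B=e^{2L_1+1}$.

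**Truncating $\psi$.** Suppose $\psi(t)>L_2\ge2$. By (A.2), $\psi\ge\psi(t)-1$ on $[t,t+\theta]$, and so $p_y(t+\theta)\ge e^{L_2-1}p_y(t)$. Thus
$$W(t)\le4Be^{1-L_2}\,W(t+\theta).$$
If $\psi(t)<-L_2$, the same holds with $t-\theta$. These regions together contribute at most $8Be^{1-L_2}J\le J/4$ for large $L_2$. Therefore $\mathbb E_r\phi G=\mathbb E_r\phi^2\ge J/2$.

**Exponential moment.** By (A.1),
$$\mathbb E_r\phi^2e^G=e^{1/2}\,\mathbb E_Y\int\phi(t,Y)^2p_Y(t+\theta)\gamma(t)\,dt.$$
If $p_y(t+\theta)\le e^2p_y(t)$, the integrand is at most $e^2W(t)$. Otherwise $\psi>2$ somewhere in $[t,t+\theta]$, so (A.2) gives $\psi(t+\theta)\ge1$. The integrand is then at most $L_2^2BW(t+\theta)$. Integrating gives $\mathbb E_r\phi^2e^G\le CJ$. The argument for $e^{-G}$ is symmetric. ∎

### A.3 Proof of Theorem 2.1

**Lemma A.1.** For all $x,e\in\mathbb R^n$, $\ \|H_{2s}(x+e)-x\|_2^2\le\delta_s(x)^2+9\|e\|_*^2$.

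*Proof.* Put $v=x+e$. Let $S$ index its $2s$ retained entries, and let $S_0$ index the $s$ largest entries of $x$. Put $M=S_0\setminus S$ and $F=S\setminus S_0$. Then $|F|=s+|M|\ge2|M|$, so $\|v_M\|_2\le\|v_F\|_2/\sqrt2$. It follows that $\|x_M\|_2\le\|x_F\|_2/\sqrt2+2\|e\|_*$, and hence $\|x_M\|_2^2\le\|x_F\|_2^2+8\|e\|_*^2$. Finally, the squared error equals $\|e_S\|_2^2+\delta_s(x)^2+\|x_M\|_2^2-\|x_F\|_2^2$. ∎

Put $x^\circ=x/\|x\|_*$. Since $\|x\|_*\le1$, Lemma A.1 applied to $\pm\|x\|_*w$ shows that
$$\min_\pm\|w\pm x^\circ\|_*\le\alpha\quad\Longrightarrow\quad d(H_{2s}(w),x)^2\le\delta_s(x)^2+9\alpha^2. \tag{A.3}$$
In any norm, $\big\|v/\|v\|-z/\|z\|\big\|\le2\|v-z\|/\|v\|$. An accurate stage therefore has $\min_\pm\|w_j\pm x^\circ\|_*\le\alpha_j$.

Suppose stage $j-1$ is accurate, where $1\le j\le j^*$. By (A.3), $d(x_j,x)^2\le r_{j-1}^2/128$, so $d(x_j,x)\le r_j/4$. Rounding gives $\|q_j-x_j\|_2\le r_j/4$. Thus
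$$d(q_j,x)\le r_j/2,\qquad \min_\pm\|q_j\pm x\|_2\le(1+\sqrt2)r_j/4.$$
So $q_j\in Q_j(x)$, and by induction all stages up to $j^*$ are accurate.

In particular $j^*$ is compatible, and the selected index $j$ has $\alpha_j\le\alpha_{j^*}$. If $j\le j^*$, then $w_j$ is within $\alpha_{j^*}$ of $\pm x^\circ$. If $j>j^*$, comparison with $w_{j^*}$ places it within $3\alpha_{j^*}$ of $\pm x^\circ$. Apply (A.3). ∎

We will verify accuracy through the following consequence of the triangle inequality.

**Lemma A.2.** Suppose $\|x\|_*\ge3/4$. Suppose every candidate at a stage has the form $\lambda x+e$ with $\|e\|_*\le\nu$, and one has $|\lambda|\ge\Lambda\ge4\nu$. Then the selected candidate has $\|\cdot\|_*$-norm at least $\Lambda/2$.

## Appendix B. Proofs for the Oracle Inequality

### B.1 Noise and Signal

**Lemma B.1.** Fix $x$, a test $\phi$, and an anchor with $\|u_\perp\|_2\le b$. Put
$$\rho=\langle u,x\rangle,\quad r=\sqrt{1-\rho^2},\quad G_i=\frac{a_i^\top x-\rho T_i}{r},\quad \Gamma=\frac{\sum_i\phi(T_i,y_i)G_i}{(\sum_i\phi(T_i,y_i)^2)^{1/2}}.$$
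For $t\ge k$, with probability at least $1-3e^{-t}$,
$$V(u,\phi)=\lambda x+e,\qquad\|e\|_*\le C\sqrt t,\qquad|r\lambda-\Gamma|\le\sqrt{2t},$$
where $C$ is universal.

*Proof.* The variables $T_i,G_i$ are independent standard normals, with $\operatorname{Cov}(c_i,T_i)=0$ and $\operatorname{Cov}(c_i,G_i)=x/r$. Hence $c_i-G_ix/r$ is independent of $(T_i,G_i,y_i)$. It is centered Gaussian with covariance
$$\Sigma=I+uu^\top/b^2-xx^\top/r^2.$$
Condition on all $(T_i,G_i,y_i)$. The claim is trivial if all weights vanish. Otherwise $V(u,\phi)=\Gamma x/r+g$ with $g\sim N(0,\Sigma)$.

Take $e=g_\perp$ and $\lambda=\Gamma/r+\langle g,x\rangle$. The covariance of $e$ is at most $2I$. The $2s$-sparse unit vectors have Gaussian width $O(\sqrt k)$, so Gaussian concentration gives the bound on $\|e\|_*$. Since $r^2=b^2+\|u_\perp\|_2^2$,
$$\operatorname{Var}\langle g,x\rangle=\frac{\rho^2\|u_\perp\|_2^2}{b^2r^2}\le\frac1{r^2}.$$
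This gives the last bound. ∎

**Lemma B.2.** Let $\phi$ be the test of Lemma 2.2 at scale $r$, and suppose $mJ(r)\ge C$. Let $(T_i,G_i,y_i)$ be independent draws from (1.2) at a scale $r'\in[r(1-\frac1{2m}),r]$. Then $\Gamma\ge c\sqrt{mJ(r)}$ with probability at least $1-2e^{-cmJ(r)}$.

*Proof.* Let $\Phi$ be bounded, and let $F(g)$ be $g$ or $\cosh g$. With $\rho'=\sqrt{1-r'^2}$ and $g=(z-\rho't)/r'$,
$$\mathbb E_{r'}[\Phi F(G)]=\iint\Big(\int\Phi(t,y)P(dy\mid z)\Big)F(g)\,\frac{\gamma(g)\gamma(t)}{r'}\,dz\,dt.$$
The inner integral does not depend on $r'$, and $\partial_{r'}g=t/\rho'-g/r'$. Differentiating under the integral bounds the derivative in $r'$ by $C\|\Phi\|_\infty/r'$. Replacing $r$ by $r'$ therefore changes the expectation by at most $C\|\Phi\|_\infty/m$. Lemma 2.2 now gives
$$\mathbb E_{r'}\phi G\ge J(r)/4,\qquad\mathbb E_{r'}\phi^2\cosh G\le CJ(r).$$
In particular, $\mathbb E_{r'}|\phi G|^p\le C\,p!\,L_2^{p-2}J(r)$ for integers $p\ge2$. Also $\phi^2\le L_2^2$ and $\mathbb E_{r'}\phi^2\le CJ(r)$. Bernstein's inequality [5, Theorem 2.10] yields
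$$\sum_i\phi(T_i,y_i)G_i\ge mJ(r)/8,\qquad\sum_i\phi(T_i,y_i)^2\le CmJ(r)$$
with the stated probability. ∎

### B.2 Proof of Theorem 3.1

Let $j^*$ be the largest index with $r_{j^*}\ge16\Delta$. Then $1\le j^*\le n$ and $r_{j^*}<32\Delta$.

**(i) Controlling the noise.** On a fixed support of size $2s$, the grid cubes centered at points within $r_j$ of $x$ lie in a ball of radius $9r_j/8$. Comparing volumes gives
$$|Q_j(x)|\le2\binom n{2s}19^{2s}\le e^{8k}.$$
Consider the initial anchors, together with all anchors generated by points of $Q_j(x)$ for $j\le j^*$. This is a deterministic family of size at most $e^{10K}$. Each member has $\|u_\perp\|_2\le b$, because $\kappa\le1/2$ and $d(q,x)\le r_j/2\le b$.

Apply Lemma B.1 to all of them with $t=12K$. Outside an event of probability $3e^{-2K}$, every candidate has $\|e\|_*\le\nu:=C_0\sqrt K/2$ and $|r\lambda-\Gamma|\le\sqrt{24K}$. This fixes $C_0$. Since $\nu=\alpha_j\|v_j\|_*/2$, accuracy now requires only a lower bound on $\|v_j\|_*$.

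**(ii) Initialization.** Since $|\phi_0|=1$, the variables $\phi_0(T_i,y_i)G_i$ are sub-Gaussian. Outside an event of probability $e^{-2K}$, every initial candidate has $|\Gamma-\sqrt m\,\mathbb E\phi_0G|\le C\sqrt K$.

Some coordinate of $x$ has magnitude at least $1/(2\sqrt s)$. For the corresponding anchor, Lemma 2.1(2) and (3.1) give $|\lambda|\ge c\sqrt{m/s^{\ell-1}}$. Lemma A.2 then yields $\alpha_0\le C\sqrt{Ks^{\ell-1}/m}\le1/48$.

In the version with a net, there are at most $e^{4k}$ initial anchors, and one has correlation at least $\kappa/2$ with $x$. The same argument then needs only $m\ge CK$.

**(iii) Refinement.** Fix $1\le j\le j^*$ and $q\in Q_j(x)$. Choose the sign of the anchor so that $\langle u,x\rangle>0$. Its samples follow (1.2) at the scale
$$r'(b)=\big(b^2+(1-b^2)\,d(q,x)^2\big)^{1/2}.$$
This function is increasing and $1$-Lipschitz, and $r'(r_j/2)\le r_j\le r'(r_j)$. Some grid value of $b$ therefore has $r'(b)\in[r_j(1-\frac1{2m}),r_j]$.

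Apply Lemma B.2 to this anchor, for every $(j,q)$. By (3.1), the total failure probability is at most $e^{-2K}$. Whenever $q_j\in Q_j(x)$, some candidate then has $\lambda\ge c\sqrt{mJ(r_j)}/r_j$. Lemma A.2 gives
$$\alpha_j\le Cr_j\sqrt{\frac K{mJ_*(\Delta)}}\le\frac{r_j}{48}.$$
Theorem 2.1 and $r_{j^*}<32\Delta$ yield (3.2). The total failure probability is at most $5e^{-2K}\le e^{-K}$. ∎

### B.3 Proof of Corollary 3.1

Take the same constant in (3.1) and (3.2). For each dyadic $\Delta\in[2^{-n},1/32]$, let $s(\Delta)$ be the largest $s\le n/2$ satisfying (3.1), if there is one. Let $\hat x_\Delta$ be the output of Algorithm 1 at that sparsity. The function $s(\Delta)$ is nondecreasing.

Let $\Delta_0$ be the smallest dyadic value with $\delta_{s(\Delta_0)}(x)\le\Delta_0$. If there is none, the claim is vacuous. By Theorem 3.1 and $K\ge\log(enm)$, with probability at least $1-1/m$ we have $d(\hat x_\Delta,x)\le2\Delta$ for all dyadic $\Delta\ge\Delta_0$.

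Output $\hat x_\Delta$ for the smallest $\Delta$ such that $d(\hat x_\Delta,\hat x_{\Delta'})\le4\Delta'$ for all $\Delta'\ge\Delta$. The value $\Delta_0$ qualifies, so the error is at most $6\Delta_0$. Every admissible pair $(s,\Delta)$ has $\Delta_0\le2\Delta$. ∎

### B.4 Proof of Proposition 3.1

Put $\rho=\sqrt{1-r^2}$. By Lemma 2.1(3), the lower bounds in (a) and (b) need proof only as $r\to0$.

(a) Let $f$ be strictly monotone on the open interval $I$, and let $g$ be a Borel left inverse of $f|_I$. For $\phi=\mathbf 1_I(T)\operatorname{sign}(g(Y)-\rho T)$, dominated convergence gives $\mathbb E_r\phi G\to\gamma(I)\,\mathbb E|G|$. Apply (2.1).

(b) Let $D$ be the set of discontinuities, and put $B=\operatorname{dist}(\rho T,D)/r$. Given $T$, the observation is constant on the symmetric event $|G|<B$. So $\mathbb E[G\mathbf 1\{|G|<B\}\mid T,Y]=0$, and
$$J(r)\le\mathbb E[G^2\mathbf 1\{|G|\ge B\}]\le C|D|\,r.$$
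Conversely, choose $z_0$ with $f(z_0-)\neq f(z_0+)$, and let $\phi=\mathbf 1\{|\rho T-z_0|\le r,\ Y=f(z_0+)\}$. On the band $|\rho T-z_0|\le r$ we have $\mathbb E[\phi G\mid T]\ge\gamma(1)-o(1)$. Hence (2.1) gives $J(r)\ge cr$.

In (c) and (d) the channel has a density with score $S=\partial_z\log p(Y\mid Z)$. Gaussian integration by parts gives $\psi_r=r\,\mathbb E[S\mid T,Y]$, so $J(r)\le r^2\,\mathbb ES^2$.

(c) Let $q(z)=1/(1+e^{-\beta z})$. Then $\mathbb ES^2=\beta\,\mathbb Eq'(Z)\le\beta$. Also $Y=\operatorname{sign}(Z+\xi)$ for an independent logistic variable $\xi$. Conditioning on $\xi$ and using the upper bound in (b) gives $J(r)\le Cr$.

For $r\ge1/(2\beta)$, take $\phi=\mathbf 1\{|\rho T|\le r,\ Y=1\}$. On the band,
$$\mathbb E[\phi G\mid T]=r\,\mathbb E[q'(Z)\mid T]\ge\gamma(2)\,(q(r)-q(-r))\ge c.$$
So $J(r)\ge cr$. Lemma 2.1(1) handles smaller $r$. Finally, $\mu\ge\mathbb E[Z\tanh(Z/2)]$.

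(d) Here $\mathbb ES^2=\sigma^{-2}$, which with $J\le1$ gives the upper bound. The square-integrable function $\phi=\mathbf 1\{T>1\}(Y-\rho T)/r$ has
$$\mathbb E\phi G=\mathbb E[\mathbf 1\{T>1\}\operatorname{sign}Z]\ge c,\qquad\mathbb E\phi^2\le1+\sigma^2/r^2.$$
This gives the lower bound. Symmetry gives $\ell\ge2$. Hölder's inequality gives $0<\mathbb E[|Z|h_2(Z)]=\mathbb E[Yh_2(Z)]\le\|Y\|_4\sqrt\mu$, so $\ell=2$ and $\mu\ge c$.

For the error bounds, apply Theorem 3.1 with $\Delta=\max\{\delta,\epsilon\}$. In the four cases take $\epsilon=0$, $\ CK/m$, $\ C(K/m+\sqrt{K/(\beta m)})$ and $C\sigma\sqrt{K/m}$, respectively. ∎

## Appendix C. Proof of Theorem 3.2

All constants in this appendix are universal. Put $n'=\lfloor n/2\rfloor$. We may assume $1\le m\le\min\{\eta,1\}\,n'/30$.

**(i) The prior.** For integers $a<p$, there are at least $(p/4a)^{a/2}$ subsets of $[p]$ of size $a$ whose pairwise intersections have size less than $a/2$ [10, Lemma 10.12]. Their normalized indicators give a set $\mathcal V$ of $(s-1)$-sparse unit vectors supported in $\{2,\dots,n-n'\}$. Their pairwise inner products lie in $[0,1/2]$, and $\log|\mathcal V|\ge ck$.

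Draw $v$ uniformly from $\mathcal V$. Independently, draw $z$ uniformly from the unit sphere of the last $n'$ coordinates. Set
$$x=x_v+Rz,\qquad x_v=\rho_0e_1+\sigma v,\qquad\sigma=5\sqrt\eta\,R,\qquad\rho_0=\sqrt{1-\sigma^2-R^2}.$$
Then $\|x\|_2=1$ and $\delta_s(x)\le R$. Also $d(x_v,x_{v'})\ge\sigma/\sqrt2$ for $v\ne v'$.

Write $D_i=(a_i,y_i)$. Let $\mathcal F_i$ be generated by $v$ and by $(D_j,a_j^\top z)$ for $j<i$. Decompose $z=z_i'+z_i''$, where $z_i'$ is the projection of $z$ onto the span of the last blocks of $a_1,\dots,a_{i-1}$. Given $\mathcal F_i$, the vector $z_i'$ is known, and $z_i''$ is uniform on a sphere in a subspace $E_i$ of dimension $N_i=n'-i+1$. Moreover, $\mathbb E\|z_i'\|_2^2=(i-1)/n'$.

**(ii) A successful decoder identifies $v$.** Let $\hat x_1,\hat x_2$ be the two blocks of $\hat x$, each normalized to unit length, with an arbitrary choice if a block vanishes. Conditioning on $\mathcal F_{m+1}$ gives
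$$\mathbb E\langle\hat x_2,z\rangle^2\le\frac m{n'}+\frac1{n'-m}\le\frac\eta{10}.$$
By Cauchy–Schwarz,
$$d(\hat x,x)^2\ge(1-R^2)\,d(\hat x_1,x_v)^2+R^2\big(1-\langle\hat x_2,z\rangle^2\big).$$
With probability at least $2/3-1/10>1/2$, we therefore have $d(\hat x_1,x_v)^2\le2\eta R^2/(1-R^2)<\sigma^2/8$. This determines $v$. By Fano's inequality,
$$I(v;D_1,\dots,D_m)\ge ck-\log2. \tag{C.1}$$

**(iii) The information in one sample.** Given $\mathcal F_i$, we can write
$$a_i^\top x=\rho_0a_{i1}+\tau U+rG,\qquad\tau^2=\sigma^2+R^2\|z_i'\|_2^2,\qquad r=R\|z_i''\|_2.$$
Here $\tau U=a_i^\top(\sigma v+Rz_i')$, and $a_{i1},U,G$ are independent standard normals. Since $\tau^2+r^2=1-\rho_0^2$, the conditional law of $y_i$ given $a_{i1}$ does not depend on $\mathcal F_i$. Let $Q$ be the law of a standard Gaussian vector $a$ with a label drawn from this conditional law given its first coordinate. By the chain rule,
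$$I(v;D_1,\dots,D_m)\le\sum_i\mathbb E\,\mathrm{KL}(P_{D_i\mid\mathcal F_i}\,\|\,Q)=\sum_i\mathbb E\,I_i(a_i;y_i\mid a_{i1}),$$
where $I_i$ denotes mutual information under the conditional law given $\mathcal F_i$.

Let $S$ be the squared norm of the projection of $a_i$ onto $E_i$. By rotational invariance of $z_i''$, the label depends on $a_i$ only through $(a_{i1},U,S)$. The pair $(S,G)$ is independent of $(a_{i1},U)$. Data processing therefore gives
$$I_i(a_i;y_i\mid a_{i1})\le I_i(U;y_i\mid a_{i1})+I_i(S;G).$$

For the second term, $S-G^2$ is a $\chi^2_{N_i-1}$ variable independent of $G$. By Stirling's formula, the differential entropy of $\chi^2_N$ is $\frac12\log(4\pi eN)+O(1/N)$. Thus $I_i(S;G)\le C/n'$.

For the first term, put $\rho=\sqrt{1-r^2}$ and $T=(\rho_0a_{i1}+\tau U)/\rho$. The posterior of $U$ given $(a_{i1},y_i)$ has density proportional to $p_{y_i}(T)$ with respect to $\gamma$, in the notation of Appendix A.2. By (A.2), its logarithmic derivative in $U$ is $(\tau/r)\psi_r(T,y_i)$. The Gaussian logarithmic Sobolev inequality states that $\mathrm{KL}(g\gamma\,\|\,\gamma)\le\frac12\int((\log g)')^2g\,d\gamma$. Applying it and averaging gives
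$$I_i(U;y_i\mid a_{i1})\le\frac{\tau^2}{2r^2}J(r). \tag{C.2}$$

**(iv) Summation.** We have $\mathbb E\tau^2\le26\eta R^2$. On the event $r\ge R/2$, Lemma 2.1(1) gives $J(r)/r^2\le4J(R/2)/R^2$. This event contributes at most $52\eta J(R/2)$ to the expectation of (C.2).

Since $N_i\ge29n'/30$, concentration on the sphere gives $\mathbb P(\|z_i''\|_2<1/2)\le2e^{-cn}$. The beta law of $\|z_i''\|_2^2$ gives
$$\mathbb E\|z_i''\|_2^{-4}=\frac{(n'-2)(n'-4)}{(N_i-2)(N_i-4)}\le C.$$
By Cauchy–Schwarz, the event $r<R/2$ contributes at most $C(1+\eta)e^{-cn}$. Summing over $i$ and using $m,\eta\le n$, we obtain
$$I(v;D_1,\dots,D_m)\le52\,m\eta J(R/2)+C.$$
When $n/s$ exceeds a large enough constant, $k$ dominates the additive constants. Comparison with (C.1) gives $m\eta J(R/2)\ge ck$. ∎

## Appendix D. Proof of Theorem 4.1

Constants in this appendix may depend on $f$. We use the following consequence of [18, Theorem 1.13], which is also restated in [6].

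*Let $\{F_\vartheta\}$ and $\{F'_w\}$ be function classes indexed by sets of Gaussian width $O(\sqrt L)$. Suppose $\|F_\vartheta\|_{\psi_2}\le K_1$ and $\|F_\vartheta-F_{\vartheta'}\|_{\psi_2}\le K_1\|\vartheta-\vartheta'\|_2$, and likewise for $F'$ with $K_2$. For $M\ge L\ge1$ i.i.d. samples, with probability at least $1-2e^{-L}$, all empirical means of $F_\vartheta F'_w$ are within $CK_1K_2\sqrt{L/M}$ of their expectations.*

### D.1 A Uniform Version of Lemma B.1

**Lemma D.1.** Fix a nonzero $2s$-sparse anchor $u$. Let $E$ be either $\mathbb R$ or an interval in $[-C,C]$, and let $\phi$ vanish for $t\notin E$. For $t\in E$, suppose that $F_t=\phi(t,f(\cdot))$ takes values in $\{\pm1\}$ and has at most $C$ discontinuities.

Condition on the set $\{i:T_i\in E\}$, and suppose its size $M$ satisfies $M\ge L\ge k$. Put $\varepsilon=C(L/M)^{1/4}$. With probability at least $1-Ce^{-L}$, for all unit $x$ with $\|u_\perp\|_2\le b$ and $\tau_s(x)\le b$,
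$$\frac1M\sum_i\phi(T_i,f(a_i^\top x))\,c_i=\lambda x+e,\qquad\|e\|_*\le2\varepsilon,\qquad\Big|\lambda-\frac{\Gamma_x}r\Big|\le\frac\varepsilon b.$$
Here $\rho,r,G$ are as in Lemma B.1, and $\Gamma_x=\mathbb E[\phi G\mid T\in E]$. If instead each $F_t$ is $C$-Lipschitz and bounded by one, the conclusion holds with $\varepsilon=C(L/M)^{1/2}$.

*Proof.* Let $S=(I-uu^\top)^{1/2}$ and $g_i=Sc_i$. Then $g_i\sim N(0,I)$ is independent of $T_i$, and $a_i=T_iu+Sg_i$. We have $\|Sx\|_2=r\in[b,\sqrt2b]$. Since $Sx-x$ is supported on the support of $u$,
$$\|Sx\|_1\le\sqrt{3s}\,r+\sqrt s\,\tau_s(x)\le4b\sqrt s.$$
Treat the two signs of $\rho$ separately, and write
$$Z_i=a_i^\top x=\pm\|u\|_2T_i+b\,\langle(T_i,g_i),\vartheta\rangle,\qquad\vartheta=b^{-1}\big(\rho\mp\|u\|_2,\ Sx\big).$$
Since $\|u\|_2-|\rho|\le\|u_\perp\|_2\le b$, we have $\|\vartheta\|_2\le2$ and $\|\vartheta\|_1\le5\sqrt s$. These vectors form a set of Gaussian width $O(\sqrt k)$. The vector $(T,g)$ conditioned on $T\in E$ is $C$-sub-Gaussian.

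For $h\in(0,1]$, let $\tilde F_t(z)$ be the average of $F_t$ over $[z-hb,z+hb]$. With $D_t$ the set of discontinuities of $F_t$, put
$$B_t(z)=2\big(2-\operatorname{dist}(z,D_t)/(hb)\big)_+.$$
Both functions are bounded and $2/(hb)$-Lipschitz, and $|F_t-\tilde F_t|\le B_t$.

Apply the product bound to $\tilde F_T(Z)\,g^\top w$ and to $B_T(Z)\,|g^\top w|$, with $w$ ranging over $2s$-sparse unit vectors. Both deviations are at most $Ch^{-1}\sqrt{L/M}$. Since $r\ge b$,
$$\mathbb E\big[B_T(Z)|g^\top w|\,\big|\,T\big]\le\mathbb E\big[B_T(\rho T+rG)(1+|G|)\,\big|\,T\big]\le Ch.$$
Also $\mathbb E[\phi g\mid T\in E]=\Gamma_xSx/r$. Taking $h=(L/M)^{1/4}$ gives
$$\frac1M\sum_i\phi(T_i,f(Z_i))\,g_i=\Gamma_xSx/r+e_0,\qquad\|e_0\|_*\le\varepsilon.$$
In the Lipschitz case, apply the product bound directly to $F_T(Z)\,g^\top w$.

Finally, multiply by $S^{-1}=I+(b^{-1}-1)uu^\top/\|u\|_2^2$. We have $S^{-1}e_0=e_0+\xi u$ with $|\xi|\le\varepsilon/b$, because $u$ is $2s$-sparse and $1-b\le\|u\|_2$. Take $\lambda=\Gamma_x/r+\xi\rho$ and $e=e_0+\xi u_\perp$. ∎

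### D.2 Completing the Proof

The claim is trivial when $\tau_s(x)>1/32$. Otherwise put $\Delta=\max\{\tau_s(x),\epsilon\}$, and let $j^*$ be the largest index with $r_{j^*}\ge16\Delta$. We verify the hypotheses of Theorem 2.1 on an event that does not depend on $x$.

**(i) Initialization.** Apply Lemma D.1 to the $n$ initial anchors, with $E=\mathbb R$ and $L=Ck$. The sample size makes $\varepsilon$ at most an arbitrarily small constant times $s^{-(\ell-1)/2}$. By Lemma 2.1(2), each $x$ has an initial anchor with $|\Gamma_x|\ge cs^{-(\ell-1)/2}$. The denominator in (2.2) is the same for all initial anchors. Lemma A.2 therefore shows that stages $0,\dots,j_0$ are accurate.

**(ii) Refinement.** Put $L_0=s\log(en/(s\epsilon))$. A volume count shows that the stages with $r_j\ge\epsilon$ have at most $e^{CL_0}$ possible anchors in total. Tameness bounds the number of discontinuities of each $F_t$, and Proposition 3.1(a,b) gives $\gamma(E_j)\ge cJ_*(\epsilon)$.

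By Chernoff's bound, all these anchors have $M\in[\frac12m\gamma(E_j),2m\gamma(E_j)]$. Apply Lemma D.1 to all of them with $L=C'L_0$, for a large constant $C'$. For large $C_f$, the resulting $\varepsilon$ is an arbitrarily small constant. All the events used so far hold together with probability at least $1-e^{-k}$.

Let $j_0<j\le j^*$ and $q_j\in Q_j(x)$. Both anchors at this stage satisfy $\|u_\perp\|_2\le b=r_j$ and $\tau_s(x)\le b$. By construction of the tests, for each $t\in E_j$ there is a point $z_t$ with $|z_t-t|\le r_j$ such that
$$F_t(z)=\pm\operatorname{sign}(z-z_t)\qquad\text{for }0<|z-z_t|\le c,$$
where the sign does not depend on $t$.

Take the anchor with $\rho>0$. If $j_0$ is large, then $|z_t-\rho t|\le r_j+|t|r^2\le2r$. Consequently
$$|\Gamma_x|\ge2\gamma(2)-Ce^{-c/r_j^2}\ge\gamma(2).$$
This candidate has a coefficient of $x$ of size at least $c\sqrt{m\gamma(E_j)}/r_j$. Both candidates have noise at most $C\varepsilon\sqrt{m\gamma(E_j)}$ in $\|\cdot\|_*$. For small $\varepsilon$, Lemma A.2 shows that stage $j$ is accurate with $\alpha_j=r_j/48$.

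Theorem 2.1 now gives $d(\hat x,x)^2\le\Delta^2+81(32\Delta/48)^2=37\Delta^2$, simultaneously for all such $x$. ∎
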